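\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\NH{{\it N\!H}}
\def\WNH{{\it W\!N\!H}}
\def\SNH{{\it S\!N\!H}}
\def\NO{{\it N\!O}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Numerically hypercyclic operators and continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shkarin settled two questions of Kim, Peris and Song by showing that numerical hypercyclicity need not pass to the square of an operator, and that it does not follow from the density of a union of two numerical orbits. We derive both theorems from one continued fraction whose convergents have odd denominators. The second example now lives on $\C^3$ instead of $\C^4$, and this dimension is the least possible. We also give short proofs of Shkarin's classification of the numerically hypercyclic operators on $\C^2$ and of his description of the norm closure of the set of numerically hypercyclic operators. The latter turns out to hold without reflexivity.
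\end{abstract}

\section{Introduction}\label{s1}

All Banach spaces below are complex. For such a space $X$ we write $S(X)$ for its unit sphere, $X^*$ for its dual and $L(X)$ for the algebra of bounded operators on $X$. The space $\C^d$ has the Euclidean norm, and $\T$ is the unit circle. Two numbers $z,w\in\T$ are {\it independent} if $z^jw^l=1$ with $j,l\in\Z$ forces $j=l=0$. A {\it normal eigenvalue} is an isolated point of the spectrum whose spectral projection has finite rank, and that rank is its {\it multiplicity}.

For a complex sequence $(y_n)$, let $\Lim y_n$ be the set of all finite limits of its subsequences. This set is empty if $|y_n|\to\infty$. Since $\C$ has no isolated points, $(y_n)$ is dense in $\C$ exactly when $\Lim y_n=\C$. Likewise, finitely many sequences have dense union exactly when their limit sets cover $\C$.

\subsection{The concepts}

Following Kim, Peris and Song \cite{kps}, we call $T\in L(X)$ {\it numerically hypercyclic} if the sequence $f(T^nx)$ is dense in $\C$ for some $x\in S(X)$ and $f\in S(X^*)$ with $f(x)=1$. On $\C^d$ the functional is determined by $x$, so the requirement is that one of the {\it numerical orbits}
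$$
\NO(T,x)=\{\langle T^nx,x\rangle:n\geq0\},\qquad x\in S(\C^d),
$$
be dense. Following Shkarin \cite{sh}, we call $T$ {\it weakly} (respectively, {\it strongly}) numerically hypercyclic if some (respectively, every) Banach space operator similar to $T$ is numerically hypercyclic. The three classes are denoted by $\SNH(X)\subseteq\NH(X)\subseteq\WNH(X)$. Clearly, if $T\in\WNH(X)$, then $f(T^nx)$ is dense for some $x\in X$ and $f\in X^*$.

\subsection{Finite dimensional results}

Two problems were posed in \cite{kps}. Are the powers of a numerically hypercyclic operator numerically hypercyclic? Is an operator numerically hypercyclic as soon as finitely many of its numerical orbits have dense union? The leading results of \cite{sh}, Theorems~1.7 and~1.8 there, give negative answers. Our main purpose is to prove them simply.

\begin{theorem}\label{t1}
Some diagonal operator $T$ on $\C^2$ is numerically hypercyclic although $T^2$ is not.
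\end{theorem}

\begin{theorem}\label{t2}
For every $d\geq3$, some diagonal operator on $\C^d$ has two numerical orbits with dense union, but has no dense numerical orbit.
\end{theorem}

Shkarin's version of Theorem~\ref{t2} is the case $d=4$. We get both theorems, in a few lines each, from the following statement.

\begin{proposition}\label{key}
For every non-empty closed set $F\subseteq\C$ there are $\lambda,\mu\in\C$ with $|\lambda|=|\mu|=2$ such that
$$
\Lim\,(\lambda^n+\mu^n)=F\qquad\text{and}\qquad|\lambda^{2n}+\mu^{2n}|\to\infty.
$$
\end{proposition}

The closest earlier work is \cite[Section~2]{sh}, which builds on a construction in \cite{kps}. We keep its plan: prescribe $\lambda^n+\mu^n$ along a sparse set of odd exponents and make it large elsewhere. A close relative of Proposition~\ref{key} is \cite[Proposition~2.3]{sh}. We know of no other proof of the two theorems; for later work on diagonal operators, see \cite{bi}.

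Two things are done differently here. In \cite{sh} the argument of $\lambda/\mu$ is a series whose denominators are powers of a prime, and the remaining exponents are controlled by a two-stage estimate of its tails. We prescribe the partial quotients of the argument instead, a classical way of regulating rational approximation \cite{kh}. One application of Legendre's criterion then handles all the remaining exponents. Secondly, the operator on $\C^4$ in \cite{sh} combines two constructions with different primes and is analysed in five cases. We only add a zero eigenvalue, which rescales the numerical orbits.

We also reprove \cite[Theorem~1.13]{sh}. For an operator on $\C^2$ with eigenvalues $\lambda,\mu$, listed with multiplicity, consider the condition
\begin{equation}\label{I}
|\lambda|=|\mu|>1,\quad\text{and}\quad\lambda/|\lambda|,\ \mu/|\mu|\ \text{are independent}.
\end{equation}

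\begin{theorem}\label{t3}
Let $T\in L(\C^2)$ have eigenvalues $\lambda,\mu$. Then
\begin{itemize}\itemsep=-2pt
\item[{\rm(\ref{t3}.1)}] $T\in\WNH(\C^2)$ if and only if $(\ref{I})$ holds;
\item[{\rm(\ref{t3}.2)}] $T\in\SNH(\C^2)$ if and only if the sequence $\lambda^n+\mu^n$ is dense in $\C$;
\item[{\rm(\ref{t3}.3)}] $\NH(\C^2)$ consists of $\SNH(\C^2)$ and the non-normal members of $\WNH(\C^2)$.
\end{itemize}
\end{theorem}

\subsection{An infinite dimensional result}

For reflexive spaces the next statement is \cite[Theorem~1.29]{sh}.

\begin{theorem}\label{t4}
For every Banach space $X$, the sets $\SNH(X)$, $\NH(X)$ and $\WNH(X)$ have the same norm closure. An operator $T$ lies outside this closure if and only if
\begin{equation}\label{O}
\begin{array}{l}
\text{the points of $\sigma(T)$ of modulus $\geq1$ are finitely many normal}\\
\text{eigenvalues of multiplicity $1$, no two of the same modulus.}
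\end{array}
\end{equation}
\end{theorem}

\subsection{The structure}

Section~\ref{s2} contains the whole proof of Proposition~\ref{key} and of Theorems~\ref{t1} and~\ref{t2}. Sections~\ref{s3} and~\ref{s4}, which do not depend on it, treat Theorems~\ref{t3} and~\ref{t4}. Section~\ref{s5} shows that Theorem~\ref{t2} fails for $d=2$. No result of \cite{kps} or \cite{sh} is used without proof. The further criteria and examples of \cite{sh} are not considered here.

\section{Proof of Theorems~\ref{t1} and~\ref{t2}}\label{s2}

\subsection{Continued fractions}

We recall the basic facts, all of which are in \cite{kh}. Positive integers $a_1,a_2,\dots$ determine an irrational number $\theta=[0;a_1,a_2,\dots]$. Its convergents $p_k/q_k$, $k\geq0$, satisfy
$$
q_0=1,\quad q_1=a_1,\quad q_{k+1}=a_{k+1}q_k+q_{k-1},\quad p_{k+1}q_k-p_kq_{k+1}=\pm1.
$$
In particular, they are in lowest terms. The numbers $q_k\theta-p_k$ alternate in sign, and $\delta_k=|q_k\theta-p_k|$ satisfies
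\begin{equation}\label{cf}
q_{k+1}<1/\delta_k<q_{k+1}+q_k.
\end{equation}

{\it Legendre's criterion} says that if $p\in\Z$, $q\in\N$ and $|q\theta-p|<\frac1{2q}$, then $p/q$ is a convergent. For completeness, here is the standard proof. Take $k$ with $q_k\leq q<q_{k+1}$ and write $(p,q)=A(p_k,q_k)+B(p_{k+1},q_{k+1})$ with $A,B\in\Z$. Then $A\neq0$ and $AB\leq0$, so the alternation of signs gives $|q\theta-p|\geq\delta_k$. Hence the integer $|pq_k-qp_k|$ is at most $q\delta_k+q_k|q\theta-p|<1$, and so it vanishes.

\subsection{Proof of Proposition~\ref{key}}

Fix a sequence $(w_k)_{k\geq1}$ with
$$
\Lim w_k=F\qquad\text{and}\qquad 1/k\leq|w_k|\leq k.
$$
To get one, take any sequence of non-zero numbers which starts with $1$ and has limit set $F$, and repeat each of its terms sufficiently many times. We shall put
$$
\lambda=2uz,\qquad\mu=-2u,\qquad z=e^{2\pi i\theta},
$$
with suitable $\theta\in\R$ and $u\in\T$. Thus $\lambda^n+\mu^n=(2u)^n\bigl(z^n+(-1)^n\bigr)$.

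\medskip
{\bf Step 1: the choice of $\theta$.} Let $a_1=1$. Once $q_k$ is known, $k\geq1$, let $a_{k+1}$ be the least {\it even} integer with
$$
a_{k+1}q_k\geq c_k,\qquad\text{where }c_k=2\pi\,2^{q_k}/|w_k|.
$$
Put $\theta=[0;a_1,a_2,\dots]$. By the recurrence, every $q_k$ is odd. Also $q_{k+1}\geq2q_k$ for $k\geq1$, whence $q_k\geq k$. The choice of $a_{k+1}$ and (\ref{cf}) give
$$
c_k<q_{k+1}<1/\delta_k<c_k+4q_k.
$$
Since $|w_k|\leq q_k$, we have $q_k/c_k\leq q_k^22^{-q_k}\to0$. Therefore
\begin{equation}\label{asy}
c_k\delta_k\to1\qquad\text{and}\qquad q_k/q_{k+1}\to0.
\end{equation}

{\bf Step 2: the choice of $u$.} The non-zero numbers $y_k=2^{q_k}(z^{q_k}-1)$ satisfy
$$
|y_k/w_k|=c_k\sin(\pi\delta_k)/\pi\to1
$$
by (\ref{asy}). Take $v_k\in\T$ with $v_ky_k/w_k>0$. Let $u_0=1$, and let $u_k$ be a $q_k$-th root of $v_k$ nearest to $u_{k-1}$. Then $|u_k-u_{k-1}|\leq\pi/q_k$, so $u_k$ converges to some $u\in\T$ with $|u-u_k|\leq2\pi/q_{k+1}$. Hence $|u^{q_k}-v_k|\leq2\pi q_k/q_{k+1}\to0$. As $q_k$ is odd,
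$$
\lambda^{q_k}+\mu^{q_k}=u^{q_k}y_k=w_k(1+o(1)),
$$
and this sequence has limit set $F$.

\medskip
{\bf Step 3: the other exponents.} It remains to show that $|\lambda^n+\mu^n|\to\infty$ as $n\to\infty$ outside $\{q_k:k\geq0\}$. This gives both assertions, because no $q_k$ is even.

Let $n\in\N$ be different from all $q_k$, and let $d_n=\dist(n\theta,\frac12\Z)=|n\theta-j/2|$ with $j\in\Z$. Since $|z^n\pm1|\geq4d_n$, it suffices to show that $2^nd_n\to\infty$.

If $d_n\geq\frac1{8n}$, then $2^nd_n\geq\frac{2^n}{8n}$. Otherwise $|2n\theta-j|<\frac1{4n}$, and Legendre's criterion gives $\frac j{2n}=\frac{p_k}{q_k}$ for some $k$. The odd number $q_k$ divides $2n$, so $n=mq_k$ with an integer $m\geq2$, and $d_n=m\delta_k$. By (\ref{asy}) and the bound $|w_k|\geq1/q_k$, there is a constant $\gamma>0$ such that $2^{q_k}\delta_k\geq\gamma/q_k$ for all $k\geq0$. Consequently,
$$
2^nd_n\geq2^{n-q_k}\gamma/q_k\geq\gamma\,2^{n/2}/n.
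$$
Both lower bounds tend to infinity. \qed

\subsection{Proof of Theorem~\ref{t1}}

Take $\lambda,\mu$ from Proposition~\ref{key} with $F=\C$, and let $T=\diag(\lambda,\mu)$. For $x=(a,b)\in S(\C^2)$,
\begin{equation}\label{orb}
\langle T^nx,x\rangle=|a|^2\lambda^n+|b|^2\mu^n.
\end{equation}
If $|a|\neq|b|$, the modulus of this number is at least $\bigl||a|^2-|b|^2\bigr|\,2^n\to\infty$. If $|a|=|b|$, we get the sequence $\frac12(\lambda^n+\mu^n)$, which is dense in $\C$ but tends to infinity along even $n$. So $T$ has a dense numerical orbit, while every numerical orbit of $T^2$ tends to infinity. \qed

\subsection{Proof of Theorem~\ref{t2}}

Take $\lambda,\mu$ from Proposition~\ref{key} with $F=\C\setminus\{w:1<|w|<2\}$, and let $T=\diag(\lambda,\mu,0,\dots,0)\in L(\C^d)$. For $x=(a,b,\dots)\in S(\C^d)$, formula (\ref{orb}) still holds when $n\geq1$. Thus $\Lim\langle T^nx,x\rangle$ is empty if $|a|\neq|b|$ and equals $|a|^2F$ otherwise. It is never $\C$, so no numerical orbit is dense. However, the unit vectors
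$$
\textstyle\bigl(\frac1{\sqrt2},\frac1{\sqrt2},0,\dots,0\bigr)\qquad\text{and}\qquad\bigl(\frac12,\frac12,\frac1{\sqrt2},0,\dots,0\bigr)
$$
give the limit sets $\frac12F$ and $\frac14F$. These cover $\C$, because their complements are disjoint annuli. \qed

\section{Proof of Theorem~\ref{t3}}\label{s3}

We use two classical facts. By Kronecker's theorem, if $z,w\in\T$ are independent, then every point of $\T^2$ is the limit of a subsequence of $(z^n,w^n)$. Baire's theorem, applied to a countable base of $\C$, gives the following.
\begin{itemize}
\item[(B)] Let $M$ be a complete metric space and let $g_n:M\to\C$ be continuous. If $\bigcup_ng_n^{-1}(V)$ is dense for every non-empty open $V\subseteq\C$, then the sequence $g_n(t)$ is dense in $\C$ for a dense set of $t\in M$.
\end{itemize}

\begin{lemma}\label{obs}
If $T\in L(\C^2)$ fails $(\ref{I})$, then for every vector $x$ and functional $f$ the set $\Lim f(T^nx)$ is bounded or lies in finitely many lines.
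\end{lemma}

\begin{proof}
For $n\geq2$, the number $y_n=f(T^nx)$ has the form $(a+bn)\lambda^n$ if $\lambda=\mu$, and $a\lambda^n+b\mu^n$ otherwise. So $y_n$ is bounded or tends to infinity, unless $\lambda\neq\mu$, $|\lambda|=|\mu|=R>1$ and $|a|=|b|\neq0$. In that case write $\mu=Rw$, $\lambda=Rws$ and $b=-ac$ with $w,s,c\in\T$, so that
$$
y_n=aR^nw^n(s^n-c).
$$
As (\ref{I}) fails, $s^jw^l=1$ for some $(j,l)\neq(0,0)$.

Suppose that $y_n\to y\neq0$ along a subsequence, on which we may assume that $w^n\to\omega$. Along it, $s^n\to c$ and eventually $s^n\neq c$. Hence $s$ is not a root of unity, and so $l\neq0$. The relation $\omega^l=c^{-j}$ leaves finitely many possibilities for $\omega$. The direction of the chord $s^n-c$ approaches that of the tangent to $\T$ at $c$, so $y$ lies on the line $iac\,\omega\R$.
\end{proof}

The next lemma is proved by the category argument of \cite[Lemma~3.1 and Proposition~1.11]{sh}, reduced to one real parameter.

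\begin{lemma}\label{non}
If $T\in L(\C^2)$ satisfies $(\ref{I})$ and is not normal, then $T\in\NH(\C^2)$.
\end{lemma}

\begin{proof}
Write $\lambda=Re^{i(\alpha+\beta)}$ and $\mu=Re^{i(\alpha-\beta)}$ with $R>1$. By (\ref{I}), $e^{i\alpha}$ and $e^{i\beta}$ are independent. Since $T$ is not normal, there are unit eigenvectors $e_1,e_2$ for $\lambda,\mu$ with $\langle e_1,e_2\rangle=c\in(0,1)$. For $\zeta\in\T$ put $x=e_1+\zeta e_2$ and $1+c\zeta=re^{i\varphi}$, $r>0$. Then
$$
\langle T^nx,x\rangle=r(e^{-i\varphi}\lambda^n+e^{i\varphi}\mu^n)=2rg_n(\varphi),\qquad g_n(\varphi)=R^ne^{in\alpha}\cos(n\beta-\varphi).
$$
As $\zeta$ varies, $\varphi$ fills an interval of positive length. It is therefore enough to check the hypothesis of (B) for the functions $g_n$ on $\R$.

Let $\varphi_0\in\R$, $\rho>0$ and $\omega\in\T$. Pass to a subsequence on which $e^{in\alpha}\to\omega$ and $e^{in\beta}\to ie^{i\varphi_0}$. For large $n$ in it, let $\varphi_n$ be a number nearest to $\varphi_0$ among those congruent to $n\beta-\arccos(\rho R^{-n})$ modulo $2\pi$. Then $\varphi_n\to\varphi_0$ and $g_n(\varphi_n)=\rho e^{in\alpha}\to\rho\omega$, as needed.
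\end{proof}

The third lemma rests on the two-dimensional case of Zenger's lemma \cite{ze}, whose usual extremal proof we include; compare \cite[Lemma~4.1]{sh}.

\begin{lemma}\label{zen}
If $T\in L(X)$ has eigenvalues $\lambda,\mu$ such that $\lambda^n+\mu^n$ is dense in $\C$, then $T\in\SNH(X)$.
\end{lemma}

\begin{proof}
The hypothesis is invariant under similarity, so we need only show that $T\in\NH(X)$. Clearly $\lambda\neq\mu$. Let $E$ be the span of corresponding eigenvectors $e_1,e_2$, and write $y=y_1e_1+y_2e_2$ for $y\in E$. On the unit ball of $E$, the function $|y_1y_2|$ attains its positive maximum at a unit vector $x$. Rescale $e_1,e_2$ so that $x=e_1+e_2$. For $y$ in the ball and $0<t<1$, the point $x+t(y-x)$ is in the ball, whence
$$
1\geq\bigl|(1+t(y_1-1))(1+t(y_2-1))\bigr|=1+t\,{\rm Re}\,(y_1+y_2-2)+O(t^2).
$$
Thus the functional $f(y)=\frac12(y_1+y_2)$ has real part at most $1$ on the ball, and $\|f\|=f(x)=1$. Extend $f$ to $X$ with the same norm. The sequence $f(T^nx)=\frac12(\lambda^n+\mu^n)$ is dense.
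\end{proof}

We can now prove Theorem~\ref{t3}. By Lemma~\ref{obs}, $T\in\WNH(\C^2)$ implies (\ref{I}). Conversely, under (\ref{I}) the eigenvalues are distinct, so $T$ is similar to a non-normal operator and Lemma~\ref{non} applies. This proves (\ref{t3}.1).

Next, under (\ref{I}), formula (\ref{orb}) shows that $\diag(\lambda,\mu)$ is numerically hypercyclic only if $\lambda^n+\mu^n$ is dense. Every $T\in\SNH(\C^2)$ satisfies (\ref{I}) and is similar to $\diag(\lambda,\mu)$. Together with Lemma~\ref{zen}, this proves (\ref{t3}.2). The same observation shows that a normal $T\in\NH(\C^2)$ belongs to $\SNH(\C^2)$. Together with Lemma~\ref{non}, this proves (\ref{t3}.3). \qed

\section{Proof of Theorem~\ref{t4}}\label{s4}

We need two standard facts of perturbation theory \cite[Chapter~IV, \S\S3 and~5]{ka}.
\begin{itemize}
\item[(K1)] If $\sigma(T)$ is covered by finitely many open discs with disjoint closures, then so is $\sigma(S)$ for all $S$ near $T$. For each disc, the spectral projections of $S$ and $T$ have the same rank.
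\item[(K2)] Suppose that whenever $|\lambda|\geq1$, the operator $T-\lambda I$ is bounded below on some closed subspace of finite codimension (that is, it is upper semi-Fredholm). Then the points of $\sigma(T)$ of modulus $\geq1$ are finitely many normal eigenvalues.
\end{itemize}

Suppose first that $T$ satisfies (\ref{O}). By (K1), there is $\rho<1$ such that for all $S$ near $T$, the part of $\sigma(S)$ outside $\{|z|<\rho\}$ consists of finitely many normal eigenvalues $\mu_j$ of multiplicity $1$ with distinct moduli. Every sequence $f(S^nx)$ then has the form $\sum_jb_j\mu_j^n+o(1)$, so it is bounded or tends to infinity. Hence $T$ lies outside the closure of $\WNH(X)$.

It remains to approximate every $T$ failing (\ref{O}) by members of $\SNH(X)$. Let $\mathcal G$ be the set of operators with a two-dimensional invariant subspace on which both eigenvalues have the same modulus, this modulus being at least $1$.

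\medskip
{\bf Step 1: $\mathcal G$ lies in the closure of $\SNH(X)$.} We repeat an argument from \cite[Proposition~1.16]{sh}. Let $R>1$ and $y\in\C$. For large $n$ we can write $y=R^n(a+b)$ with $a,b\in\T$, and $a,b$ have $n$-th roots within $\pi/n$ of any prescribed points of $\T$. By (B), the pairs $(\lambda,\mu)$ for which $\lambda^n+\mu^n$ is dense form a dense subset of $(R\T)^2$.

Now let $S\in\mathcal G$, with invariant subspace $E$, and let $P$ be a bounded projection onto $E$. Put $S|_E$ in triangular form. An arbitrarily small $A\in L(E)$ changes its diagonal into such a pair $(\lambda,\mu)$. Then $S+AP\in\SNH(X)$ by Lemma~\ref{zen}.

\medskip
{\bf Step 2: every $T$ failing (\ref{O}) lies in the closure of $\mathcal G$.} Suppose that the hypothesis of (K2) holds. Then among the normal eigenvalues of modulus $\geq1$, counted with multiplicity, two have the same modulus. So $T\in\mathcal G$.

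Otherwise there is $\lambda$ with $|\lambda|\geq1$ such that $N=T-\lambda I$ is bounded below on no closed subspace of finite codimension. Given $\varepsilon>0$, choose $x_1\in S(X)$ with $\|Nx_1\|<\varepsilon$, and $f_1\in S(X^*)$ with $f_1(x_1)=1$. Then choose a unit vector $x_2\in\ker f_1$ with $\|Nx_2\|<\varepsilon$, and $g\in S(X^*)$ with $g(x_2)=1$. The functional $f_2=g-g(x_1)f_1$ satisfies $f_2(x_1)=0$, $f_2(x_2)=1$ and $\|f_2\|\leq2$. The operator
$$
Sx=Tx-f_1(x)Nx_1-f_2(x)Nx_2
$$
equals $\lambda I$ on the span of $x_1$ and $x_2$. Hence $S\in\mathcal G$, and $\|S-T\|<3\varepsilon$. \qed

\section{A further comment}\label{s5}

The bound $d\geq3$ in Theorem~\ref{t2} is sharp. In dimension one, every numerical orbit is bounded or tends to infinity. In dimension two, the second question of \cite{kps} has a positive answer for the Euclidean norm.

\begin{proposition}
If finitely many numerical orbits of $T\in L(\C^2)$ have dense union, then $T\in\NH(\C^2)$.
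\end{proposition}

\begin{proof}
The limit sets of these orbits cover $\C$, so (\ref{I}) holds by Lemma~\ref{obs}. If $T$ is not normal, Lemma~\ref{non} applies. If $T$ is normal, then by (\ref{orb}) all its numerical orbits other than $\frac12(\lambda^n+\mu^n)$ tend to infinity. That one must therefore be dense.
\end{proof}

\end{document}
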